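\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage[a4paper,inner=2.5cm,outer=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\px}{\partial_x}
\newcommand{\py}{\partial_y}
\newcommand{\pt}{\partial_t}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\bnorm}[1]{\big\Vert#1\big\Vert}

\begin{document}

\title[Gevrey smoothing for the Prandtl equation]
{A short proof of the Gevrey smoothing effect\\ for the Prandtl equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Wu and Xu proved that a monotone Sobolev solution of the Prandtl equation, whose
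vorticity behaves like $y^{-\sigma}$ and whose tangential derivative decays exponentially,
is of Gevrey class $3(1+\sigma)$ in the tangential variable at positive times. We prove this
by a single energy estimate, without induction on the number of derivatives. The main
observation is that a cross term containing the Hilbert transform, added to the usual energy
of the linearized equation, gains half a tangential derivative. The argument needs less
regularity and gives every Gevrey index larger than $3+\sigma$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the tangential regularity of Prandtl's boundary layer, the thin region in
which a slightly viscous flow is brought to rest at a wall. For a uniform outer flow, the
velocity $(u,v)$ in the layer solves
\begin{equation}\label{prandtl}
\left\{\begin{array}{l}
\pt u+u\px u+v\py u-\py^2u=0,\qquad (t,x,y)\in\,]0,T[\,\times\RR^2_+,\\
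\px u+\py v=0,\\
u|_{y=0}=v|_{y=0}=0,\quad \lim\limits_{y\to+\infty}u=1,\\
u|_{t=0}=u_0,
\end{array}\right.
\end{equation}
where $\RR^2_+=\{x\in\RR,\ y>0\}$. There is no diffusion in $x$, while
$v=-\int_0^y\px u\,dy'$ costs one derivative in that variable. Near a non-monotone shear flow
the linearized problem is ill-posed in Sobolev spaces \cite{GVD}, and general data are treated
in analytic or Gevrey classes \cite{SC,DGV}. Under Oleinik's condition $\py u>0$, the Crocco
transformation yields local classical solutions \cite{OS} and global weak solutions \cite{XZ}.
Energy methods in the original variables were found by Alexandre--Wang--Xu--Yang \cite{AWXY}
and Masmoudi--Wong \cite{MW}.

Monotonicity also creates regularity, because $[\py,u\px]=(\py u)\px$. We say that $f$ is of
Gevrey class $s$ in $x$ if $\norm{\px^mf}_{L^2}\le L^m(m!)^s$ for some $L$ and all $m\ge1$.
Li, Wu and Xu \cite{LWX} showed that suitable monotone Sobolev solutions enter such a class at
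once. They establish a subelliptic estimate with a gain of $1/3$ of a derivative, and apply it
three times at each step of an induction on $m$, with weights that change at each application.
More recently Jia, Lei and Yuan \cite{JLY} proved that monotone weak solutions are $C^\infty$
up to the boundary; their smoothing theorem is local and does not quantify the growth in $m$.

Our purpose is to give a short, self-contained proof of the theorem of \cite{LWX}. It comes out
in the following stronger form, where $\langle y\rangle=(1+y^2)^{1/2}$.

\begin{theorem}\label{main}
Let $u$ be a classical solution of \eqref{prandtl} on $[0,T]$. Assume the following.
\begin{enumerate}[\quad\rm(i)]
\item For some $C_*>1$ and $\sigma>1/2$ we have, on $[0,T]\times\RR^2_+$,
\begin{equation}\label{h1}
C_*^{-1}\langle y\rangle^{-\sigma}\le\py u\le C_*\langle y\rangle^{-\sigma},\qquad
|\py^2u|+|\py^3u|\le C_*\langle y\rangle^{-\sigma-1}.
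\end{equation}
\item For some $c>0$, $C_0>0$ and some integer $N_0\ge4$,
\begin{equation}\label{h2}
\norm{e^{2cy}\px u}_{L^\infty([0,T];\,H^{N_0}(\RR^2_+))}\le C_0 .
\end{equation}
\end{enumerate}
Then for each $s>3+\sigma$ there is a constant $L$, depending only on $C_0,C_*,c,\sigma$ and
$s$, such that for all $0<t\le T$ and $m>N_0+1$,
\begin{equation}\label{mainest}
\norm{e^{cy}\px^mu(t)}_{L^2(\RR^2_+)}\le \min\{t,1\}^{-3(m-N_0-1)}\,L^m\,(m!)^s .
\end{equation}
\end{theorem}

\begin{remark}
1) Taking $s=3(1+\sigma)$ and replacing $L$ by $L\max\{1,T_1\}^3$, we obtain
\cite[Theorem 1.1]{LWX} on $]0,T_1]$, with the same power of $t$ and the same dependence of
the constant. That theorem assumes in addition that $N_0\ge7$ and that
$e^{2cy}\px\py u\in L^2([0,T];H^{N_0})$. We do not claim that the range $s>3+\sigma$ is optimal.

\smallskip
2) Two things shorten the proof. First, our subelliptic estimate holds for the full linearized
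operator, nonlocal term included, and involves no derivative of the source and no boundary
term. Second, we apply it only once, to $\px u$ multiplied by a truncated Gevrey weight in
frequency. The Leibniz sums are then replaced by one commutator lemma, and the truncation makes
all quantities finite from the start.

\smallskip
3) Several ingredients are borrowed. The unknown $\py(w/\py u)$ and its weighted $L^2$ estimate
are from \cite[Section 3]{AWXY}; see also \cite{MW}. The idea of paying for the degeneracy of
$\py u$ with the exponential decay of $\px u$ is from \cite{LWX}. Adding a small cross term to
an energy is the method of hypocoercivity \cite{V,DMS}, and multipliers of Hilbert transform
type are used to prove averaging lemmas in \cite{JLT,AL}. Exponential Fourier weights growing in
time go back to \cite{FT}; bounded approximations of them are used for kinetic equations in
\cite{MUXY,BHRV}. No result of these papers is needed below.

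\smallskip
4) Like the theorem of \cite{LWX}, ours is a statement about a given solution, and we do not
discuss existence. The proof uses in an essential way that $\px u$ decays faster than $\py u$.
This assumption is restrictive; see Remark \ref{constraint}.
\end{remark}

Section \ref{s2} deduces Theorem \ref{main} from three statements: a subelliptic estimate, an
inequality for the weight, and a bound for the nonlinear terms. They are proved in Sections
\ref{s3}, \ref{s4} and \ref{s5} respectively. The appendix derives the equation for the
auxiliary function of Section \ref{s3}.

\section{Proof of the main theorem}\label{s2}

Fix $s>3+\sigma$ and put $\theta=1/s$, $\mu=(s-1-\sigma)/4$ and $\ell=\mu+\sigma$. Then
\begin{equation}\label{param}
\theta<\tfrac12,\qquad \mu>\tfrac12,\qquad \ell>1,\qquad 2\ell-\sigma<s-2 .
\end{equation}
Constants $C,C_1,C_2,\dots$ depend only on $C_0,C_*,c,\sigma,s$, and $C_\eps$ may also depend
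on $\eps$. We write $(\cdot,\cdot)$ and $\norm{\cdot}$ for the inner product and the norm of
$L^2(\RR^2_+)$, and
\[
\norm f_r=\norm{(1+y)^rf}.
\]
The Fourier transform in $x$ is denoted by $\hat f$, and a function of $\xi$ is identified with
the corresponding Fourier multiplier. If $r>1/2$ and $e^{cy}f\in H^1(\RR^2_+)$, integrating
$\py\big((1+y)^{2r-1}f^2\big)$ gives
$(2r-1)\norm f_{r-1}^2\le2\norm f_{r-1}\norm{\py f}_r$, which is Hardy's inequality
\begin{equation}\label{hardy}
\norm f_{r-1}\le\frac2{2r-1}\norm{\py f}_r .
\end{equation}

Let $\omega=\py u$. Since $u$ is continuous, the bound \eqref{h2} holds at every time, by weak
compactness. Monotonicity and the Sobolev embedding give
\begin{equation}\label{coef}
0\le u\le1,\qquad |v|\le C,\qquad
|\partial_{x,y}^\alpha\px u|\le Ce^{-2cy}\quad\text{for }|\alpha|\le2 .
\end{equation}
The linearized Prandtl operator is
\begin{equation}\label{defL}
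\cL w=\pt w+u\px w+v\py w+(\px u)w-\omega\int_0^y\px w\,dy'-\py^2w .
\end{equation}
Differentiating \eqref{prandtl} in $x$ and in $y$, in the sense of distributions, we find
\begin{equation}\label{diffeq}
\cL(\px u)=0,\qquad \pt\omega+u\px\omega+v\py\omega-\py^2\omega=0 .
\end{equation}
In particular $\pt\px u\in L^\infty([0,T];L^2)$ and $|\pt\omega|\le C\omega$. We work on the
time interval $I=[0,\min\{T,1\}]$.

\begin{proposition}[Subelliptic estimate]\label{sub}
Let $w\in C(I;L^2(\RR^2_+))$ be real-valued, with
\begin{equation}\label{adm}
e^{2cy}w\in L^\infty(I;H^2(\RR^2_+)),\qquad w|_{y=0}=0,
\end{equation}
and $\int_I\norm{\cL w}_\ell^2\,dt<\infty$. Then for all $t\in I$,
\begin{equation}\label{subest}
\norm{\py w(t)}_\ell^2+\int_0^t\bnorm{|D_x|^{1/2}w}_{\sigma/2}^2\,dt'
\le C_1\norm{\py w(0)}_\ell^2+C_1\int_0^t\norm{\cL w}_\ell^2\,dt' .
\end{equation}
\end{proposition}

By interpolation, such a function $w$ is continuous in time with values in $H^1$ with any
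polynomial weight. Thus $\norm{\py w(t)}_\ell$ is continuous.

For a truncation parameter $K\ge2$ and $t\in I$, we define
\begin{equation}\label{weight}
\phi(t,\xi)=\min\big\{(1+t^2|\xi|)^\theta,\,K\big\},\qquad
A(t,\xi)=(1+|\xi|)e^{\phi(t,\xi)},\qquad \psi=\phi+\pt\phi .
\end{equation}
The function $\phi$ is locally Lipschitz, $\phi\ge1$ and $\pt\phi\ge0$. We shall apply
Proposition \ref{sub} to $w=A\,\px u$. The next two statements control the source term. Their
constants are independent of $K$.

\begin{lemma}\label{absorb}
Let $w=A\,\px u$. For $0<\eps\le1$ and $t\in I$,
\[
\norm{\psi w}_\ell\le\eps\bnorm{|D_x|^{1/2}w}_{\sigma/2}+C_\eps .
\]
\end{lemma}

\begin{proposition}\label{nonlin}
Let $w=A\,\px u$. For almost every $t\in I$,
\[
\norm{\cL w}_\ell\le C_2\big(1+\norm{\py w}_\ell\big)\norm{\psi w}_\ell .
\]
\end{proposition}

\begin{proof}[\bf Proof of Theorem \ref{main}]
{\it Step 1) A bound independent of $K$.}
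The symbol $A$ is real, even in $\xi$, continuous in $t$, and at most $e^K(1+|\xi|)$. Hence
$w=A\,\px u$ is real-valued, belongs to $C(I;L^2)$ and satisfies \eqref{adm}. For fixed $K$,
Lemma \ref{absorb} and Proposition \ref{nonlin} show that $\norm{\cL w}_\ell$ is bounded on
$I$. So Proposition \ref{sub} applies.

We may assume $C_1,C_2\ge1$. Since $\phi(0,\xi)=1$, \eqref{h2} provides $M\ge1$, independent
of $K$, with $C_1\norm{\py w(0)}_\ell^2\le M^2$. Suppose that $\norm{\py w}_\ell\le2M$ on
$[0,t]$, and choose $\eps$ by $18C_1C_2^2M^2\eps^2=1$. Then on $[0,t]$,
\[
C_1\norm{\cL w}_\ell^2
\le9C_1C_2^2M^2\Big(\eps\bnorm{|D_x|^{1/2}w}_{\sigma/2}+C_\eps\Big)^2
\le\bnorm{|D_x|^{1/2}w}_{\sigma/2}^2+C_3 .
\]
We insert this in \eqref{subest} and cancel the finite integral that appears on both sides:
\[
\norm{\py w(t)}_\ell^2\le M^2+C_3t .
\]
The right side is at most $2M^2$ if $t\le\tau:=\min\{1,M^2/C_3\}$. By continuity,
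$\norm{\py w}_\ell\le2M$ on all of $[0,\min\{\tau,T\}]$, and there
$\norm w\le\norm w_{\ell-1}\le C$ by \eqref{hardy}.

Now let $K\to\infty$ and use monotone convergence. If $\tau<t\le T$, we apply the same
argument with $t-\tau$ as initial time; the hypotheses hold with the same constants. The
conclusion is
\begin{equation}\label{gevrey}
\bnorm{\exp\big((t_*^2|D_x|)^{1/s}\big)\px u(t)}\le C,\qquad
0<t\le T,\quad t_*=\min\{t,\tau\}.
\end{equation}

\smallskip
{\it Step 2) The derivatives of order $m$.}
Let $k=m-N_0-1$, and let $\Pi$ be the projection on the frequencies $|\xi|\le m^st_*^{-3}$.
By \eqref{h2},
\[
\norm{e^{cy}\Pi\px^mu}\le(m^st_*^{-3})^k\norm{e^{cy}\px^{N_0+1}u}\le C_0\,m^{sm}t_*^{-3k}.
\]
For the other frequencies put $z=(t_*^2|\xi|)^{1/s}$. Then $|\xi|\ge1$ and
$z^{3s}=(t_*^3|\xi|)^2|\xi|\ge m^{2s}|\xi|$. Using $(z/N)^N\le e^z$ with $N=6sm$, we get
\[
|\xi|^{2(m-1)}\le|\xi|^{2m}\le m^{2sm}(z/m)^{6sm}\le(6s)^{6sm}m^{2sm}e^z .
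\]
Plancherel's theorem and the Cauchy--Schwarz inequality therefore give
\[
\norm{e^{cy}(1-\Pi)\px^mu}^2\le(6s)^{6sm}m^{2sm}\,\norm{e^{2cy}\px u}\,
\bnorm{\exp\big((t_*^2|D_x|)^{1/s}\big)\px u}.
\]
By \eqref{h2} and \eqref{gevrey}, the two parts together satisfy
$\norm{e^{cy}\px^mu(t)}\le C(6s)^{3sm}m^{sm}t_*^{-3k}$. Since $m^m\le e^mm!$,
$t_*\ge\tau\min\{t,1\}$ and $k\le m$, this proves \eqref{mainest}.
\end{proof}

\section{Subelliptic estimate}\label{s3}

Let $\cH$ be the Hilbert transform in $x$, with symbol $-i\operatorname{sgn}\xi$. It preserves
real functions and the norms $\norm\cdot_r$, it is skew-adjoint, and $\px\cH=|D_x|$.

\begin{proof}[Proof of Proposition \ref{sub}]
We introduce the auxiliary functions
\[
q=\frac w\omega,\qquad p=\py q .
\]
By \eqref{h1}, \eqref{coef} and \eqref{adm}, we have $e^{cy}q\in L^\infty(I;H^2)$ and
$q|_{y=0}=0$. Like $w$, the function $q$ is continuous in time with values in $H^1$ with any
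polynomial weight. We have $\py w=\omega p+(\py\omega)q$ and
$|\py\omega|\le C(1+y)^{-1}\omega$. Hence \eqref{hardy}, applied to $q$ and to $w$, gives
\begin{equation}\label{equiv}
\norm q_{\mu-1}\le C\norm p_\mu,\qquad
C^{-1}\norm p_\mu\le\norm{\py w}_\ell\le C\norm p_\mu .
\end{equation}
The computation in the appendix shows that
\begin{equation}\label{eqq}
\pt q+\int_0^y\px(up)\,dy'=\py p+G,\qquad
G=\Big(2\frac{\py\omega}\omega-v\Big)p+\frac{\cL w}\omega .
\end{equation}
Note that $\norm G_\mu\le C\norm p_\mu+C\norm{\cL w}_\ell$.

\smallskip
{\it Step 1) The modified energy.} Put
\[
\Phi=(1+y)^{2\mu}p+\kappa\cH q,\qquad E=(p,\Phi)=\norm p_\mu^2+\kappa(p,\cH q).
\]
As $-\mu<\mu-1$, we have $|(p,\cH q)|\le\norm p_\mu\norm q_{-\mu}\le C\norm p_\mu^2$. We fix
$0<\kappa\le1$ so small that
\begin{equation}\label{equivE}
\tfrac12\norm p_\mu^2\le E\le2\norm p_\mu^2 .
\end{equation}
The bilinear form $(\py q_1,\cH q_2)$ is symmetric on functions vanishing at $y=0$ and at
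infinity, since $\py$ and $\cH$ commute and are both skew-symmetric there. Consequently
\[
\frac12\frac{dE}{dt}=-(\pt q,\py\Phi).
\]
To justify this identity, mollify $q$ in time and pass to the limit. This is allowed because
$\norm{\py\Phi}_1$ is bounded and, by \eqref{eqq}, $\norm{\pt q}_{-1}\in L^2(I)$. We now
substitute \eqref{eqq} and integrate the nonlocal term by parts in $y$. That term vanishes at
$y=0$ and is bounded in $L^2(\RR_x)$, while $\Phi$ decays at infinity. So there is no boundary
contribution, and
\begin{equation}\label{identity}
\frac12\frac{dE}{dt}+\kappa\big(\px(up),\cH q\big)
=-\big(\px(up),(1+y)^{2\mu}p\big)-(\py p+G,\py\Phi).
\end{equation}
The first term on the right equals $-\frac12\big((\px u)p,(1+y)^{2\mu}p\big)$, which is at most
$C\norm p_\mu^2$. For the second, write
\[
\py\Phi=(1+y)^{2\mu}(\py p+\tilde G),\qquad
\tilde G=2\mu(1+y)^{-1}p+\kappa(1+y)^{-2\mu}\cH p .
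\]
We have $\norm{\tilde G}_\mu\le C\norm p_\mu$ and, pointwise,
$-(\py p+G)(\py p+\tilde G)\le\frac14(G-\tilde G)^2$. Thus \eqref{identity} yields
\begin{equation}\label{step1}
\frac12\frac{dE}{dt}+\kappa\big(\px(up),\cH q\big)\le C\norm p_\mu^2+C\norm{\cL w}_\ell^2 .
\end{equation}

\smallskip
{\it Step 2) The gain of half a derivative.} We claim that
\begin{equation}\label{gain}
\big(\px(up),\cH q\big)=-\big(up,|D_x|q\big)
\ge C^{-1}\bnorm{|D_x|^{1/2}w}_{\sigma/2}^2-C\norm p_\mu^2 .
\end{equation}
Write $f_h(x,y)=f(x+h,y)$ and $\delta_hf=f_h-f$. Since
$\int_\RR|e^{ih\xi}-1|^2h^{-2}dh=2\pi|\xi|$, Plancherel's theorem gives
\begin{equation}\label{diffrep}
\big(f,|D_x|g\big)=\frac1{2\pi}\int_\RR(\delta_hf,\delta_hg)\,\frac{dh}{h^2},
\qquad f,g\in H^1(\RR^2_+).
\end{equation}
We have $\delta_h(up)=u\,\py\delta_hq+(\delta_hu)p_h$. An integration by parts in $y$ makes the
positive factor $\omega$ appear:
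\[
-\big(\delta_h(up),\delta_hq\big)
=\tfrac12\norm{\omega^{1/2}\delta_hq}^2-\big((\delta_hu)p_h,\delta_hq\big)
\ge\tfrac14\norm{\omega^{1/2}\delta_hq}^2-\norm{\omega^{-1/2}(\delta_hu)p_h}^2 .
\]
Moreover $\omega^{1/2}\delta_hq=\omega^{-1/2}\big(\delta_hw-(\delta_h\omega)q_h\big)$. By
\eqref{h1} and \eqref{coef}, $\omega^{-1}$ is comparable to $(1+y)^\sigma$ and
$|\delta_hu|+|\delta_h\omega|\le C\min\{1,|h|e^{-2cy}\}$. Therefore
\[
-\big(\delta_h(up),\delta_hq\big)\ge C^{-1}\norm{\delta_hw}_{\sigma/2}^2
-C\int_{\RR^2_+}(1+y)^\sigma\min\{1,h^2e^{-4cy}\}\,(p^2+q^2)\,dxdy .
\]
We integrate against $h^{-2}dh$ and use \eqref{diffrep} on both sides. Because
$\int_\RR\min\{1,h^2e^{-4cy}\}h^{-2}dh=4e^{-2cy}$, the last term contributes at most
$C\norm p_\mu^2+C\norm q_{\mu-1}^2$ in absolute value. With \eqref{equiv} this proves
\eqref{gain}.

\smallskip
Combining \eqref{equivE}, \eqref{step1} and \eqref{gain}, we obtain
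\[
\frac{dE}{dt}+C^{-1}\bnorm{|D_x|^{1/2}w}_{\sigma/2}^2\le CE+C\norm{\cL w}_\ell^2 .
\]
Since $E$ is comparable to $\norm{\py w}_\ell^2$ and $I\subset[0,1]$, Gronwall's inequality
gives \eqref{subest}.
\end{proof}

\section{Properties of the weight function}\label{s4}

In this section $0\le t\le1$ is fixed and $\rho=1+t^2|\xi|$. Lemma \ref{absorb} rests on a
dichotomy in the variables $(\xi,y)$: either the half derivative pays for the missing power of
$y$, or $y$ is so large that $e^{2cy}$ dominates the Gevrey weight.

\begin{proof}[Proof of Lemma \ref{absorb}]
We have $\phi\le\rho^\theta$ and $\pt\phi\le2\theta t|\xi|\rho^{\theta-1}$. Since
$\rho\le1+|\xi|$ and $t|\xi|^{1/2}\le\rho^{1/2}$, it follows that
\begin{equation}\label{psi}
0\le\psi\le2(1+|\xi|)^{1/2}\rho^{\theta-1/2}.
\end{equation}
Let $\beta=\ell-\sigma/2$. On the set where $(1+y)^\beta\psi\le\eps|\xi|^{1/2}$,
\[
(1+y)^\ell\psi|\hat w|\le\eps(1+y)^{\sigma/2}|\xi|^{1/2}|\hat w| .
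\]
On the complement of this set we have $\rho^{1/2-\theta}\le3\eps^{-1}(1+y)^\beta$. This follows
from \eqref{psi} if $|\xi|\ge1$, and from $\rho\le2$ otherwise. Raising it to the power
$2/(s-2)$ gives
\[
\phi\le\rho^\theta\le C_\eps(1+y)^{2\beta/(s-2)} .
\]
The last exponent is less than $1$ by \eqref{param}, so $(1+y)^\ell e^\phi\le C_\eps e^{2cy}$.
By \eqref{psi} again, on the complement,
\[
(1+y)^\ell\psi|\hat w|\le C_\eps e^{2cy}(1+|\xi|)^{3/2}|\widehat{\px u}| .
\]
It remains to take $L^2$ norms in $(\xi,y)$ and use \eqref{h2}.
\end{proof}

The next lemma will give the commutator estimates. We omit $t$ from the notation.

\begin{lemma}\label{symbol}
For all $\xi,\eta\in\RR$,
\begin{align}
|A(\xi+\eta)-A(\eta)|&\le A(\xi)e^{\phi(\eta)}+e^{\phi(\xi)}A(\eta),\label{sym1}\\
|\eta|\,|A(\xi+\eta)-A(\eta)|&\le4|\xi|\,\phi(\xi)e^{\phi(\xi)}\,\phi(\eta)A(\eta).\label{sym2}
\end{align}
\end{lemma}

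\begin{proof}
As a function of $r=|\xi|$, $\phi$ is positive, nondecreasing and concave. Hence
\begin{equation}\label{subadd}
\phi(r)\le\phi(\xi)+\phi(\eta)\le2\phi(\xi)\phi(\eta)\qquad\text{for }0\le r\le|\xi|+|\eta|,
\end{equation}
the second inequality because $\phi\ge1$. So both of the positive numbers $A(\xi+\eta)$ and
$A(\eta)$ are bounded by the right side of \eqref{sym1}, which proves \eqref{sym1}.

Next, $(1+r)t^2\le1+t^2r$ implies $(1+r)\phi'(r)\le\phi(r)$, and thus
$0\le A'(r)\le2\phi(r)e^{\phi(r)}$ for almost every $r>0$. We integrate between $|\eta|$ and
$|\xi+\eta|$ and use \eqref{subadd}:
\[
|A(\xi+\eta)-A(\eta)|\le4|\xi|\,\phi(\xi)\phi(\eta)\,e^{\phi(\xi)+\phi(\eta)} .
\]
Since $|\eta|e^{\phi(\eta)}\le A(\eta)$, \eqref{sym2} follows.
\end{proof}

\section{Estimates of the nonlinear terms}\label{s5}

Here $|f|_2$ denotes the norm of $L^2(\RR_x)$, and $[A,b]g=A(bg)-bAg$.

\begin{lemma}\label{comm}
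Let $g\in H^2(\RR)$. Then
\begin{align}
\big|[A,b]g\big|_2&\le C|Ab|_2\,|Ag|_2&&\text{if }b\in H^1(\RR),\label{c1}\\
\big|[A,b]\px g\big|_2&\le C|A\px b|_2\,|\phi Ag|_2&&
\text{if }b\in L^\infty(\RR),\ \px b\in H^1(\RR).\label{c2}
\end{align}
\end{lemma}

\begin{proof}
We have $\phi e^\phi\le(1+|\xi|)^{\theta-1}A$, and $(1+|\xi|)^{\theta-1}\in L^2(\RR)$ because
$\theta<1/2$. Hence
\begin{equation}\label{wiener}
\norm{e^\phi\hat f}_{L^1(\RR)}\le\norm{\phi e^\phi\hat f}_{L^1(\RR)}\le C|Af|_2 .
\end{equation}
For $b\in H^1$, the Fourier transform of $[A,b]g$ at $\zeta$ is
\[
\frac1{2\pi}\int_\RR\big(A(\zeta)-A(\eta)\big)\,\hat b(\zeta-\eta)\,\hat g(\eta)\,d\eta .
\]
So \eqref{c1} follows from \eqref{sym1} with $\xi=\zeta-\eta$, Young's inequality for
$L^1*L^2$, and \eqref{wiener}. Replacing $\hat g$ by $i\eta\hat g$ and using \eqref{sym2}, we
get \eqref{c2} for $b\in H^2$.

For general $b$, apply this to $b_R=\chi(x/R)b$, where $\chi\in C_0^\infty(\RR)$ equals $1$
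near $0$. The term $R^{-1}\chi'(x/R)b$ is $O(R^{-1/2})$ in $H^1$. Thus, as $R\to\infty$,
$\px b_R\to\px b$ and $b_R\px g\to b\px g$ in $H^1$, while $b_RA\px g\to bA\px g$ in $L^2$. For
fixed $K$ the operator $A$ is bounded from $H^1$ to $L^2$, so \eqref{c2} passes to the limit.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nonlin}]
We have $A\px u=w$, $A\px\omega=\py w$ and $Av=-\int_0^yw\,dy'$. Subtracting $A\cL(\px u)=0$
from $\cL w$, we obtain
\[
\cL w=(\pt\phi)w-[A,u]\px(\px u)-[A,\omega]\px v-[A,\px u]\px u-[A,v]\px\omega .
\]
For fixed $(t,y)$, apply \eqref{c2} to the first two commutators and \eqref{c1} to the last
two. As $\phi\ge1$, this gives
\begin{equation}\label{fixedy}
|\cL w|_2\le|(\pt\phi)w|_2+C|w|_2\,|\phi w|_2+C|\py w|_2\,|\phi Av|_2 .
\end{equation}
Since $\ell>1/2$, the Cauchy--Schwarz inequality yields
\[
\sup_y|w|_2\le\int_0^\infty|\py w|_2\,dy\le C\norm{\py w}_\ell,\qquad
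\sup_y|\phi Av|_2\le\int_0^\infty|\phi w|_2\,dy\le C\norm{\phi w}_\ell .
\]
We multiply \eqref{fixedy} by $(1+y)^\ell$ and take the $L^2$ norm in $y$:
\[
\norm{\cL w}_\ell\le\norm{(\pt\phi)w}_\ell+C\norm{\py w}_\ell\norm{\phi w}_\ell .
\]
Both $\phi$ and $\pt\phi$ lie between $0$ and $\psi$, and the proposition follows.
\end{proof}

\section{Appendix}

We derive \eqref{eqq}, which is an integrated form of the equation used in
\cite[Section 3]{AWXY}. Let $P=\pt+u\px+v\py-\py^2$, so that $P\omega=0$ by \eqref{diffeq}. The
function $\omega$ is positive and Lipschitz in $(t,x,y)$, with $\py^2\omega$ bounded. The
assumptions of Proposition \ref{sub} give $\pt w\in L^2_{\rm loc}$. We may therefore apply the
product rule to $w=\omega q$, and we find $Pw=\omega Pq-2(\py\omega)p$. Dividing \eqref{defL}
by $\omega$,
\[
\frac{\cL w}\omega=\pt q+\px\Big(uq-\int_0^yw\,dy'\Big)
+\Big(v-2\frac{\py\omega}\omega\Big)p-\py p .
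\]
Finally $\py(uq)=w+up$ and $uq|_{y=0}=0$, so $uq-\int_0^yw\,dy'=\int_0^yup\,dy'$. This is
\eqref{eqq}.

\begin{remark}\label{constraint}
Take $w=\px u$ in the last displayed equation and let $y\to\infty$, in the sense of
distributions in $(t,x)$. Only the nonlocal term survives, so $\int_0^\infty\px u\,dy$ is
independent of $x$. Being in $L^2(\RR_x)$, it vanishes. Thus \eqref{h1} and \eqref{h2}, and a
fortiori the hypotheses of \cite{LWX}, force $v\to0$ as $y\to\infty$. The proof above does not
invoke this identity.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AWXY} R. Alexandre, Y.-G. Wang, C.-J. Xu and T. Yang,
Well-posedness of the Prandtl equation in Sobolev spaces,
{\it J. Amer. Math. Soc.} {\bf 28} (2015), 745--784.

\bibitem{AL} D. Ars\'enio and N. Lerner,
An energy method for averaging lemmas, arXiv:2006.16058.

\bibitem{BHRV} J.-M. Barbaroux, D. Hundertmark, T. Ried and S. Vugalter,
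Gevrey smoothing for weak solutions of the fully nonlinear homogeneous Boltzmann and Kac
equations without cutoff for Maxwellian molecules, arXiv:1509.01444.

\bibitem{DGV} H. Dietert and D. G\'erard-Varet,
Well-posedness of the Prandtl equation without any structural assumption, arXiv:1809.11004.

\bibitem{DMS} J. Dolbeault, C. Mouhot and C. Schmeiser,
Hypocoercivity for linear kinetic equations conserving mass,
{\it Trans. Amer. Math. Soc.} {\bf 367} (2015), 3807--3828.

\bibitem{FT} C. Foias and R. Temam,
Gevrey class regularity for the solutions of the Navier--Stokes equations,
{\it J. Funct. Anal.} {\bf 87} (1989), 359--369.

\bibitem{GVD} D. G\'erard-Varet and E. Dormy,
On the ill-posedness of the Prandtl equation,
{\it J. Amer. Math. Soc.} {\bf 23} (2010), 591--609.

\bibitem{JLT} P.-E. Jabin, H.-Y. Lin and E. Tadmor,
Commutator method for averaging lemmas, arXiv:2003.05047.

\bibitem{JLY} H. Jia, Z. Lei and C. Yuan,
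Global well-posedness and regularity of the dynamical Prandtl equation, arXiv:2606.13134.

\bibitem{LWX} W.-X. Li, D. Wu and C.-J. Xu,
Gevrey class smoothing effect for the Prandtl equation,
{\it SIAM J. Math. Anal.} {\bf 48} (2016), 1672--1726; arXiv:1502.03569.

\bibitem{MW} N. Masmoudi and T. K. Wong,
Local-in-time existence and uniqueness of solutions to the Prandtl equations by energy methods,
{\it Comm. Pure Appl. Math.} {\bf 68} (2015), 1683--1741.

\bibitem{MUXY} Y. Morimoto, S. Ukai, C.-J. Xu and T. Yang,
Regularity of solutions to the spatially homogeneous Boltzmann equation without angular cutoff,
{\it Discrete Contin. Dyn. Syst.} {\bf 24} (2009), 187--212.

\bibitem{OS} O. A. Oleinik and V. N. Samokhin,
{\it Mathematical Models in Boundary Layer Theory}, Chapman \& Hall/CRC, 1999.

\bibitem{SC} M. Sammartino and R. E. Caflisch,
Zero viscosity limit for analytic solutions of the Navier--Stokes equation on a half-space, I,
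{\it Comm. Math. Phys.} {\bf 192} (1998), 433--461.

\bibitem{V} C. Villani,
Hypocoercivity, {\it Mem. Amer. Math. Soc.} {\bf 202} (2009), no. 950.

\bibitem{XZ} Z. Xin and L. Zhang,
On the global existence of solutions to the Prandtl's system,
{\it Adv. Math.} {\bf 181} (2004), 88--133.

\end{thebibliography}

\end{document}
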